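# A short proof that large Schubert varieties are globally F-regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brion and Thomsen proved that the closure of a double coset $BwB$ in a projective equivariant embedding of a reductive group $G$ is globally $F$-regular. We give a short proof that works inside $k[G]$ and needs no structure theory of embeddings. A product Frobenius splitting on the big cell divides the order of a pole along any invariant valuation by at least $p$. Iterating it produces the maps required by the definition of $F$-regularity.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$. Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups, and let $W$ be the Weyl group. An *embedding* of $G$ is a normal $G\times G$-variety $X$ containing $G$, with its left and right translations, as an open subset. For $w\in W$, the *large Schubert variety* $X(w)$ is the closure of $BwB$ in $X$. In particular, $G(w)$ denotes its closure in $G$.

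**Theorem** (Brion–Thomsen [BT]). *Let $\operatorname{char}k=p>0$, let $X$ be an embedding of $G$, and let $w\in W$. If $X$ is projective, then $X(w)$ is globally $F$-regular. If $X$ is affine, then $X(w)$ is strongly $F$-regular.*

### Earlier results

Brion and Polo [BP] showed that large Schubert varieties in the wonderful compactification are normal and Cohen–Macaulay. Rittatore [Ri] showed that all embeddings are Frobenius split and Cohen–Macaulay. Lauritzen, Raben-Pedersen and Thomsen [LRT] proved that ordinary Schubert varieties are globally $F$-regular, and Hashimoto [Ha] gave a second proof.

The simplest earlier proof of the Theorem that I know is the original one. It uses:

1. equivariant resolution of embeddings, which rests on the theory of toroidal embeddings;
2. the canonical divisor and the Frobenius splitting of smooth embeddings;
3. an ample divisor supported on the boundary, obtained from algebraic monoids;
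4. stable splittings along divisors and Smith's criterion for global $F$-regularity;
5. a cohomological argument to descend from the resolution;
6. the theorem of [LRT].

He and Thomsen [HT] extended the Theorem to all $B\times B$-orbit closures. Bao and Song [BS] recently extended it, for $p>2$, to closures of double Bruhat cells in embeddings of symmetric spaces. Both proofs also pass through the wonderful compactification and toroidal embeddings. I do not reprove these extensions.

### What is new

The proof below covers all $G$, $X$, $w$ and $p$, and uses none of items 1–6. Its geometric inputs are textbook facts about $G$ and $G/B$, stated in §2.

The argument rests on the inequality $v(\varphi(f))\ge v(f)/p$, for a splitting $\varphi$ and a valuation $v$. Lemma 1 shows that this inequality passes $F$-regularity to subrings defined by conditions $v\ge0$. Lemmas 3 and 4 give one splitting of $G$ that satisfies it for all invariant valuations at once. We then apply Lemma 1 twice: to pass from $BwB$ to $G(w)$, and from $G(w)$ to $X(w)$. Section 6 recovers the other main results of [BT], including those in characteristic zero.

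Several ideas have precedents. Absorbing poles by iterating a splitting underlies the criteria in [HH], [Sm1], [LRT, §1] and [HT, §4], and Lemma 2 is standard. The valuation formula in Lemma 4 is a form of the local structure theorem (compare [BLV] and [KK]), which we prove directly. The contribution is to write the splitting as a product on the big cell and combine it with this formula, which makes the geometry of the boundary unnecessary.

## 2. Definitions and standard facts

Until §6, $k$ has characteristic $p>0$. Varieties are irreducible. Valuations are $\mathbb Z$-valued and trivial on $k$, with $v(0)=\infty$.

An additive map $\psi\colon R\to R$ of a $k$-algebra is *$p^{-e}$-linear* if $\psi(a^{p^e}b)=a\psi(b)$ for all $a,b$. A finitely generated domain $R$ is *strongly $F$-regular* if for each nonzero $c\in R$ there are $e\ge1$ and a $p^{-e}$-linear map $\psi$ with $\psi(c)=1$. This is a local property. It holds for regular rings, and it implies that $R$ is normal and Cohen–Macaulay [HH]. A projective variety $Y$ is *globally $F$-regular* if $\bigoplus_{n\ge0}H^0(Y,L^n)$ is strongly $F$-regular for some ample line bundle $L$ [Sm1].

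A *splitting* is a $p^{-1}$-linear map $\varphi$ with $\varphi(1)=1$. A splitting of a domain extends to its localizations by $\varphi(a/b)=\varphi(ab^{p-1})/b$. A splitting of a variety is a splitting of its function field that preserves the structure sheaf. It is *compatible* with a closed subvariety $Z$ if it preserves the ideal sheaf of $Z$, and it then induces a splitting of $Z$. Compatibility can be checked on any open set that meets $Z$.

We use the following classical facts.

**(A) Flag varieties** ([MR], [RR]; see [BK, Theorems 2.3.1 and 3.2.2]). The variety $G/B$ has a splitting compatible with all $B$-orbit closures and all $B^-$-orbit closures. The Schubert varieties $G(w)/B$ are normal.

**(B) Duality** [BK, §1.3]. For a smooth variety $Y$, the $p^{-1}$-linear maps $\varphi$ of $k(Y)$ correspond to rational sections $\sigma_\varphi$ of $\omega_Y^{1-p}$. The map $\varphi$ preserves a local ring of $Y$ exactly when $\sigma_\varphi$ is regular there. The map $f\mapsto\varphi(hf)$ corresponds to $h\sigma_\varphi$. On a product of varieties, tensor products of maps correspond to external products of sections.

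On the torus $T$, put $\eta_T=\bigwedge_i dt_i/t_i$, where the $t_i$ form a basis of the character group. Then $\eta_T^{1-p}$ corresponds to the splitting $\varphi_T$ that sends each character $\chi^p$ to $\chi$ and kills the characters that are not $p$-th powers.

**(C) The big cell** (see [J, II.1.9 and II.2.6]). The open set $\Omega=U^-TU\subset G$ is isomorphic to $U^-\times T\times U$. Its complement is the union of the prime divisors $E_\alpha=\overline{B^-s_\alpha B}$, for $\alpha$ a simple root. Regard a character $\chi$ of $T$ as the function $xty\mapsto\chi(t)$ on $\Omega$. Its divisor on $G$ is
$$\operatorname{div}(\chi)=\sum_\alpha\langle\chi,\alpha^\vee\rangle E_\alpha .$$

Since $k[\Omega]$ is factorial and the simple coroots are linearly independent, (C) shows that $\operatorname{Pic}G$ is finite.

## 3. Contracting valuations

Let $\varphi$ be a splitting of a domain $S$, and let $v$ be a valuation of its fraction field. We say that $\varphi$ *contracts* $v$ if
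$$v(\varphi(f))\ge v(f)/p\qquad\text{for all }f\in S.$$
The subring of $S$ *cut out* by valuations $v_1,\dots,v_m$ is $\{f\in S: v_i(f)\ge0\text{ for all }i\}$.

**Lemma 1.** *Let $S$ be a finitely generated domain with a splitting $\varphi$ that contracts $v_1,\dots,v_m$. Suppose that the subring $A$ which they cut out is finitely generated. Let $I\subset S$ be a prime ideal with $\varphi(I)\subset I$. If $\bar S=S/I$ is strongly $F$-regular, then so is the image $\bar A$ of $A$ in $\bar S$.*

*Proof.* Let $0\ne c\in\bar A$. Choose a $p^{-e}$-linear map $\psi\colon\bar S\to\bar S$ with $\psi(c)=1$. The ring $\bar A$ is a finite module over its subring of $p^e$-th powers. Hence $\psi(\bar A)=\sum_j\bar A\bar f_j$ for finitely many $f_j\in S$.

Choose $n$ with $v_i(f_j)>-p^n$ for all $i,j$. For $a\in A$ we have
$$v_i(\varphi^n(af_j))\ge v_i(af_j)/p^n>-1 .$$
Since the $v_i$ take integer values, $\varphi^n(af_j)\in A$. Let $\bar\varphi$ be the induced splitting of $\bar S$. Then the $p^{-(n+e)}$-linear map $\bar\varphi^{\,n}\circ\psi$ sends $\bar A$ into $\bar A$ and sends $c$ to $1$. ∎

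**Lemma 2.** *Let $\varphi$ be a splitting of a normal variety $Y$, compatible with a prime divisor $D$. Then $\varphi$ contracts $\operatorname{ord}_D$ on $k(Y)$. If $Y$ is smooth, then $\sigma_\varphi$ vanishes to order at least $p-1$ along $D$.*

*Proof.* Let $s$ generate the maximal ideal $\mathfrak m$ of $\mathcal O_{Y,D}$. For $f\ne0$ put $r=\lceil\operatorname{ord}_D(f)/p\rceil$. Then $f\in s^{p(r-1)}\mathfrak m$, so $\varphi(f)\in s^{r-1}\mathfrak m$. This proves the first claim. In particular, $f\mapsto\varphi(s^{1-p}f)$ preserves $\mathcal O_{Y,D}$, so $s^{1-p}\sigma_\varphi$ has no pole along $D$ by (B). ∎

## 4. A product splitting of $G$

View $U^-$ as an open subset of $G/B$, and $U$ as an open subset of $B^-\backslash G$. By (A), these two flag varieties have splittings $\varphi_-$ and $\varphi_+$, respectively, compatible with all $B$- and $B^-$-orbit closures. Define a splitting of $k[\Omega]=k[U^-]\otimes k[T]\otimes k[U]$ by
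$$\varphi=\varphi_-\otimes\varphi_T\otimes\varphi_+ .$$

**Lemma 3.** *The map $\varphi$ is a splitting of $G$, compatible with every $G(w)$.*

*Proof.* Let $\delta$ be the character $2\rho$, the product of the positive roots. By (C), $\operatorname{div}(\delta)=2\sum E_\alpha$. Let $\eta_-$ and $\eta_+$ be invariant volume forms on $U^-$ and $U$. We recall two familiar formulas.

- The form $\eta_G=\delta\,\eta_-\wedge\eta_T\wedge\eta_+$ has no zeros or poles on $G$. Indeed, it is invariant under $B^-$ on the left and $U$ on the right, so it is a scalar multiple of the bi-invariant volume form of $G$.
- The form $\eta_-$ has a double pole along each $E_\alpha/B$. Indeed, rational sections of $\omega_{G/B}^{-1}$ are rational functions on $G$ with $f(gb)=f(g)\delta(b)$ for $b\in B$. The $U^-$-invariant section $\eta_-^{-1}$ therefore corresponds to a scalar multiple of $\delta$. By symmetry, $\eta_+$ has a double pole along each $B^-\backslash E_\alpha$.

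Write $\sigma_{\varphi_\pm}=h_\pm\eta_\pm^{1-p}$, with $h_-\in k[U^-]$ and $h_+\in k[U]$. Along the divisors just named, $\eta_\pm^{1-p}$ has order $2(p-1)$, while $\sigma_{\varphi_\pm}$ has order at least $p-1$ by Lemma 2. The projections from $G$ to the two flag varieties are smooth, so $\operatorname{ord}_{E_\alpha}(h_\pm)\ge-(p-1)$. By (B),
$$\sigma_\varphi=h_-h_+\,\delta^{p-1}\,\eta_G^{1-p}.$$
This section is regular on $\Omega$, and its order along each $E_\alpha$ is at least
$$-(p-1)-(p-1)+2(p-1)=0.$$
So it is regular on $G$, and $\varphi$ is a splitting of $G$.

Finally, $G(w)\cap\Omega$ contains $1$ and equals $\big((G(w)/B)\cap U^-\big)\times T\times U$. Its ideal is preserved by $\varphi$ because $\varphi_-$ is compatible with $G(w)/B$. ∎

Put $P=k[U^-]\otimes k[U]\subset k[\Omega]$. Every $f\in k[G]$ is uniquely a finite sum $f=\sum_\chi a_\chi\chi$ over characters of $T$, with $a_\chi\in P$.

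**Lemma 4.** *Let $v$ be a $G\times G$-invariant valuation of $k(G)$. For nonzero $f=\sum a_\chi\chi\in k[G]$,*
$$v(f)=\min\{v(\chi):a_\chi\ne0\}.$$
*Consequently, the splitting $\varphi$ of $k[G]$ contracts $v$.*

*Proof.* The restriction of $v$ to $k(G/B)$ has a centre on the complete variety $G/B$. This centre is $G$-stable, so it is all of $G/B$. Thus $v$ is trivial on $k(G/B)$, and likewise on $k(B^-\backslash G)$. Hence $v\ge0$ on $P$, which gives the inequality $\ge$.

For the reverse inequality, choose $G\times G$-translates $f_1,\dots,f_r$ of $f$ that form a basis of the span of all its translates. Then $v(f_i)=v(f)$, and
$$f(g_1gg_2)=\sum_i c_i(g_1,g_2)f_i(g)\qquad\text{with }c_i\in k[G\times G].$$
Fix $(x_0,t_0,y_0)\in U^-\times T\times U$. For $g=xty\in\Omega$, substitute $g_1=x_0t_0x^{-1}$ and $g_2=y^{-1}y_0$. This gives
$$\sum_\chi a_\chi(x_0,y_0)\,\chi(t_0)\,\chi(t)=\sum_i c_i(x_0t_0x^{-1},\,y^{-1}y_0)\,f_i(g).$$
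As a function of $g$, the right side lies in $M=\sum_iPf_i$. Let $t_0$ vary. By linear independence of characters, $a_\chi(x_0,y_0)\chi\in M$ for each $\chi$. Since $x_0$ and $y_0$ are arbitrary, $\chi\in M$ whenever $a_\chi\ne0$. As $v\ge v(f)$ on $M$, the formula follows.

Now
$$\varphi(f)=\sum_\chi(\varphi_-\otimes\varphi_+)(a_{\chi^p})\,\chi .$$
If $\chi$ occurs in this sum, then $\chi^p$ occurs in $f$, so $p\,v(\chi)\ge v(f)$. Hence $v(\varphi(f))\ge v(f)/p$. ∎

## 5. Proof of the Theorem

**Proposition.** *Let $A\subset k[G]$ be a finitely generated subalgebra cut out by finitely many $G\times G$-invariant valuations. Then the image of $A$ in $k[G(w)]$ is strongly $F$-regular.*

*Proof.* The variety $G(w)$ is normal, being a $B$-bundle over the normal variety $G(w)/B$. Its open subset $BwB$ is smooth and affine, so $k[BwB]$ is strongly $F$-regular. The complement of $BwB$ is a union of varieties $G(u)$. By normality, $k[G(w)]$ is cut out of $k[BwB]$ by the orders of vanishing along those $G(u)$ that are divisors in $G(w)$.

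By Lemmas 3 and 2, the splitting of $G(w)$ induced by $\varphi$ contracts these valuations. Lemma 1, with $S=k[BwB]$ and $I=0$, shows that $k[G(w)]$ is strongly $F$-regular.

Now apply Lemma 1 again, with $S=k[G]$ and $I$ the ideal of $G(w)$. Its remaining hypotheses hold by Lemmas 3 and 4. ∎

Let $X$ be an embedding, and let $D_1,\dots,D_m$ be the prime divisors of $X$ contained in $X\setminus G$. They are stable under the connected group $G\times G$, so the valuations $\operatorname{ord}_{D_i}$ are invariant.

**The affine case.** By normality, the $\operatorname{ord}_{D_i}$ cut $k[X]$ out of $k[G]$. The image of $k[X]$ in $k[G(w)]$ is $k[X(w)]$, which is therefore strongly $F$-regular by the Proposition.

**The projective case.** Since $\operatorname{Pic}G$ is finite, some ample line bundle $L$ on $X$ is trivial on $G$. Thus $L\cong\mathcal O_X(\sum d_iD_i)$ with $d_i\in\mathbb Z$. Its section ring is the finitely generated algebra
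$$R=\bigoplus_{n\ge0}\{f\in k[G]:\operatorname{ord}_{D_i}(f)+nd_i\ge0\text{ for all }i\}\,z^n .$$
This ring is cut out of $k[G][z^{\pm1}]=k[G\times\mathbb G_m]$ by $\operatorname{ord}_z$ and the Gauss valuations
$$v_i\Big(\sum_n f_nz^n\Big)=\min_n\big(\operatorname{ord}_{D_i}(f_n)+nd_i\big).$$
All of these are invariant under left and right translations of the reductive group $G\times\mathbb G_m$. By the Proposition for that group, the image $\bar R$ of $R$ in $k[G(w)][z^{\pm1}]$ is strongly $F$-regular. In particular, it is normal.

The ring $\bar R$ is the image of the restriction map
$$R\longrightarrow R'=\bigoplus_{n\ge0}H^0(X(w),L^n).$$
By Serre vanishing, $\bar R$ and $R'$ agree in all large degrees. So $R'$ is integral over $\bar R$ and has the same fraction field. By normality, $R'=\bar R$. Hence $X(w)$ is globally $F$-regular. ∎

## 6. Characteristic zero and arbitrary embeddings

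A projective (respectively affine) variety in characteristic zero is of *globally* (respectively *strongly*) *$F$-regular type* if it has a flat model over a finitely generated subring $\Lambda\subset k$ whose geometric fibres over a dense set of closed points are globally (respectively strongly) $F$-regular. In [BT], the next statement is deduced using the classification of affine embeddings. Ordinary spreading out is enough.

**Corollary 1.** *Let $\operatorname{char}k=0$, and let $X$ be a projective (respectively affine) embedding. Then $X(w)$ is of globally (respectively strongly) $F$-regular type.*

*Proof.* The groups $G,B,T$ and the cell $BwB$ come from a split reductive group scheme over $\mathbb Z$. Choose a finitely generated subring $\Lambda\subset k$ and a projective (respectively affine) model $X_\Lambda$ of $X$. After enlarging $\Lambda$, the following extend compatibly over $\Lambda$: the action, the equivariant open immersion $G\to X$, the closed subvariety $X(w)$, and the open immersion $BwB\to X(w)$.

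After inverting a nonzero element of $\Lambda$, both $X_\Lambda$ and $X(w)_\Lambda$ are flat with integral geometric fibres, and the geometric fibres of $X_\Lambda$ are normal. This follows from generic flatness and the constructibility of these properties [EGA, §§6.9, 9.7, 9.9].

Each geometric fibre of $X_\Lambda$ is then an embedding of a reductive group. The corresponding fibre of $X(w)_\Lambda$ is an integral closed subscheme containing the double coset as an open subset, so it is the large Schubert variety. The Theorem therefore applies over every closed point of $\operatorname{Spec}\Lambda$. ∎

**Corollary 2.** *For any embedding $X$ in any characteristic, $X(w)$ is normal and Cohen–Macaulay. In characteristic zero it has rational singularities.*

*Proof.* We argue as in [BT]. By Sumihiro's theorem [Su], $X$ is covered by $G\times G$-stable open sets that embed equivariantly in projective spaces. Each is open in the normalization of its closure, which is a projective embedding. The claims are local, so we may assume that $X$ is projective.

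In positive characteristic they follow from the Theorem. In characteristic zero they follow from Corollary 1, because varieties of globally $F$-regular type have rational singularities [Sm1, Sm2]. ∎
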